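# HOW INADMISSIBLE IS THE STEP-UP PROCEDURE? UNIFORM IMPROVEMENTS WITH LARGE GAINS IN POWER

Claude

*Autonomous unpublished manuscript*

Procedures for testing $k$ normal means are compared by a vector risk, whose components are the expected numbers of false rejections and false acceptances. The Benjamini–Hochberg step-up procedure is known to be inadmissible for this risk. We study how much can be gained by a procedure that is no worse in either component at any parameter point. For independent two-sided tests, and more generally for chi-square tests, we construct such a procedure for every $k\ge3$. It controls the false discovery rate, gains order $k$ true rejections for asymmetric signals, and is asymptotically the most powerful of all symmetric improvements over bounded means. For one-sided tests with a common correlation $\rho$ there is a dichotomy. If $\rho=0$, no improvement gains more than $O(\log^3k)$. If $\rho>0$, an explicit improvement gains order $k$ up to a logarithmic factor, and its power tends to one at parameters where the power of step-up stays below the nominal level.

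*AMS 2020 subject classifications.* 62C15, 62C25, 62J15.

*Key words and phrases.* Step-up procedure, vector risk, inadmissibility, Stein phenomenon, false discovery rate, intraclass correlation.

**1. Introduction.** Let $Z_1,\dots,Z_k$ be normal observations with means $\mu_1,\dots,\mu_k$, and suppose each hypothesis $H_i:\mu_i=0$ is to be accepted or rejected. The risk of a procedure is the pair $(R_0,R_1)$ of expected numbers of false rejections and false acceptances. Cohen and Sackrowitz (CS) (2005b) proved that step-up procedures are inadmissible for this risk when the alternatives are one-sided and the covariance is intraclass. Their proof uses a complete class theorem, and they exhibit a better procedure for $k=2$.

CS compare their theorem with that of Stein (1956). Stein's theorem matters in large part because of James and Stein (1961), whose explicit estimator is never worse than the usual one and can be better by an amount proportional to the dimension. We ask whether there is a corresponding improvement of the step-up procedure of Benjamini and Hochberg (1995) at level $q$. There are three answers.

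(i) *Independent two-sided or chi-square tests.* We construct a procedure that never has larger $R_0$ than step-up, has strictly smaller $R_1$ whenever some hypothesis is false, and controls the false discovery rate (FDR) at level $q$. These statements hold for every $k\ge3$ and every mean. Over bounded means, its power is asymptotically that of an oracle that knows the empirical distribution of the means, and no symmetric improvement does better (Theorems 4.6 and 4.7). For chi-square tests the power can rise from nearly 0 to nearly 1.

(ii) *One-sided tests with common correlation $\rho>0$.* This is the model of CS. An explicit improvement gains at least $(1-q)k/(\log k)^{33}$ expected true rejections at suitable means, where it raises the average power from less than $q$ to $1-o(1)$. A version that also controls the FDR gains $k^{\rho-o(1)}$ (Theorem 5.4 and Corollary 5.5).

(iii) *Independent one-sided tests.* No improvement reduces either component of the risk by more than $O(\log^3k)$ at any mean (Theorem 3.2).

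The constructions rest on one idea. An exchange of rejections like that of CS yields a very small gain. A second modification yields a large gain at some means and a possible loss at others. We make that loss so small that the first gain covers it at every mean. The first gain cannot be dispensed with. Under independence a single-step procedure is a unique Bayes procedure, so it admits no improvement at all.

The admissibility of stepwise procedures is studied further in CS (2005a, 2007, 2008) and Cohen, Kolassa and Sackrowitz (2007). Cohen, Sackrowitz and Xu (2009) and Ghosh and Chakrabarti (2026) give procedures whose individual tests are admissible, but these are not shown to dominate step-up. To our knowledge, no dominating procedure with a gain that grows with $k$ has been given before.

Solari and Goeman (2017), Fithian and Lei (2022), Goeman (2026) and Ramdas (2026) improve step-up uniformly in another sense. They enlarge its rejection set by spending unused FDR, which necessarily increases $R_0$ at some means. Storey (2007) and Sun and Cai (2007) showed that much power can be gained by learning the shape of the rejection region. Learning it from held-out data appears in Rubin, Dudoit and van der Laan (2006), Habiger and Peña (2014) and Hoff (2022), and for weights in Ignatiadis and Huber (2021). These methods carry no guarantee against losing power to step-up. Result (i) shows that the full asymptotic gain is available with no loss anywhere.

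Our procedures are randomized, and their constants are chosen for ease of proof. The large gains are established only as $k\to\infty$.

Section 2 gives notation and a criterion for domination. Section 3 treats independent one-sided tests, Section 4 two-sided tests, and Section 5 positively correlated tests.

**2. Preliminaries.** Fix $q\in(0,1)$ and let $k\ge3$. We study two models.

*Model I.* The vector $\mathbf Z$ is normal with unit variances, known common correlation $\rho\in[0,1)$ and means $\mu_i\ge0$. The test statistics are $X_i=Z_i$.

*Model II.* The $Z_i\sim N_d(\mu_i,I)$ are independent, with $\mu_i\in\mathbb R^d$ and $d$ fixed. The test statistics are $X_i=|Z_i|$. The case $d=1$ gives the usual two-sided tests.

Let $p_i$ be the upper-tail $p$-value of $X_i$, let $k_0$ be the number of true hypotheses, and put $\bar\Phi=1-\Phi$. The letters $c,K$ denote positive constants that depend only on $q,d,\rho$ and may change from line to line. "Large $k$" means that $k$ exceeds such a constant.

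The step-up procedure $\psi^{SU}$ makes
$$N=\max\{r\in\{0,\dots,k\}:\#\{j:p_j\le qr/k\}\ge r\}$$
rejections, namely those with $p_i\le T=qN/k$. Equivalently, $T$ is the largest $t\in[0,q]$ at which the empirical distribution function of the $p$-values is at least $t/q$. The critical values are $C_1<\dots<C_k$, where $C_j$ has null tail probability $q(k-j+1)/k$.

Let $T_i$ and $N_i$ be the values of $T$ and $N$ when $p_i$ is replaced by 0. They do not depend on $Z_i$. As is well known, $H_i$ is rejected exactly when $p_i\le T_i$, and then $N=N_i$. In both models the FDR of step-up is at most $qk_0/k$ [Benjamini and Yekutieli (2001)].

For a procedure $\psi$, let $\psi_i(\mathbf z)$ be the probability of rejecting $H_i$. Then
$$R_0(\psi,\mu)=\sum_{\mu_i=0}E_\mu\psi_i,\qquad R_1(\psi,\mu)=\sum_{\mu_i\ne0}E_\mu(1-\psi_i).$$
The average power is $1-R_1/(k-k_0)$. We call $\psi$ *symmetric* if it is permutation equivariant. We call it *at least as good as step-up* if neither component of its risk exceeds that of $\psi^{SU}$ at any $\mu$. Put
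$$\Delta_i(\mu)=E_\mu(\psi_i-\psi_i^{SU}),\qquad \Delta(\mu)=\sum_i\Delta_i(\mu).$$

LEMMA 2.1. *A procedure is at least as good as step-up if and only if*
$$\Delta_i(\mu)\le0\ \text{ whenever }\mu_i=0,\qquad\text{and}\qquad\Delta(\mu)\ge0\ \text{ for all }\mu.\tag{2.1}$$
*The reduction in $R_1$ equals the reduction in $R_0$ plus $\Delta(\mu)$.*

PROOF. The last assertion follows from the definitions and gives sufficiency. For necessity, note that each $\Delta_i$ is continuous. A point with $\mu_i=0$ is a limit of points at which only $H_i$ is true, and there the change in $R_0$ is $\Delta_i$. Every point is a limit of points at which all hypotheses are false, and there the change in $R_1$ is $-\Delta$. □

**3. Independent one-sided tests.** We first locate the step-up threshold under independence, in either model. Define
$$F_i(t)=P_\mu(p_i\le t),\qquad G=k^{-1}\sum_iF_i,\qquad t^*=\max\{t\in[0,q]:G(t)\ge t/q\}.$$
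Each $F_i$ is concave, and $G(t^*)=t^*/q$. The approximation of $T$ by $t^*$ is due to Genovese and Wasserman (2002). We need it uniformly in $\mu$.

LEMMA 3.1. *Assume Model II, or Model I with $\rho=0$.*

(a) *For $q/k\le t\le q$, the difference $G(t)-t/q$ has the sign of $t^*-t$, and*
$$|G(t)-t/q|\ge\frac{c}{\log k}\,\frac{t\,|t-t^*|}{\max(t,t^*)}.$$

(b) *Let $\delta\ge1/k$, and let $\tilde G\ge0$ satisfy $\sup|\tilde G-G|\le\delta$. Then $\sup\{t\in[0,q]:\tilde G(t)\ge t/q\}$ is within $K\delta\log k$ of $t^*$.*

(c) *In Model I, $t^2|G''(t)|\le KG(t)$ for $0<t\le q$.*

PROOF. Let $X$ have the null distribution of the test statistic, and let $x$ have tail probability $t$. Then $G'(t)=L(x)$, where $L$ is the average of the $k$ likelihood ratios of $X$. This function is convex and nondecreasing, and $EL(X)=1$.

Put $A(t)=G(t)/t=E\{L(X)\mid X>x\}$ and $e(x)=E(X-x\mid X>x)$. Bounding $L$ below by its tangent at $x$, and using $EX\ge0$, gives
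$$A(t)\ge L(x)+L'(x)e(x),\qquad 1\ge L(x)-L'(x)(1+|x|).\tag{3.1}$$
For $q/(2k)\le t\le q$ we have $e(x)\ge c/(1+|x|)$ and $x^2\le K\log k$. Hence $A-1\le K(\log k)(A-L)$. Since $A-L=-tA'$, the function $t^\kappa\{A(t)-1\}$ is nonincreasing on this range, with $\kappa=c/\log k\le1$.

If $t<t^*$, it follows that
$$A(t)-1\ge(q^{-1}-1)\{1+\kappa(1-t/t^*)\}.$$
If $t>t^*$, comparison with $t_1=\max(t^*,t/2)$ gives
$$A(t)-1\le(q^{-1}-1)\{1-\kappa(1-t_1/t)\}.$$
These prove (a).

For (b), apply (a) at all $t\ge t^*+K\delta\log k$. If $t^*\ge2K\delta\log k$, apply it also at $t=t^*-K\delta\log k$. Otherwise the lower bound is trivial.

For (c), $t|G''(t)|=L'(x)\bar\Phi(x)/\Phi'(x)\le KL'(x)e(x)$, and (3.1) applies. □

THEOREM 3.2. *In Model I with $\rho=0$, a procedure that is at least as good as step-up reduces each of $R_0$ and $R_1$ by at most $K\log^3k$, at every $\mu$.*

PROOF. Let $\mu^{(i)}$ be $\mu$ with its $i$th coordinate set to zero. By (2.1), $E_{\mu^{(i)}}\psi_i\le ET_i$. The Neyman–Pearson lemma then gives $E_\mu\psi_i\le F_i(ET_i)$, whereas $E_\mu\psi_i^{SU}=EF_i(T_i)$. By Lemma 2.1, both reductions are at most
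$$J=\sum_i\{F_i(ET_i)-EF_i(T_i)\}.$$

Put $\ell=\log k$, $r^*=kt^*/q$ and $D=B(\ell^{3/2}\sqrt{r^*}+\ell^3)$, where $B$ is a large constant. The count $n(r)=\#\{j:p_j\le qr/k\}$ has mean $m(r)=kG(qr/k)$.

For $r>r^*+D$, Lemma 3.1(a) gives $r-m(r)\ge c\sqrt{B\ell r}$. So $P\{n(r)\ge r-1\}\le k^{-4}$ by Bernstein's inequality. If $r^*\ge4D$, then in the same way $P\{n(r)<r\}\le k^{-4}$ at $r=\lceil r^*-D\rceil$. Thus, outside an event of probability at most $k^{-2}$, all $N_i$ are at most $r^*+D$. If $r^*\ge4D$, they are also at least $r^*-D$.

Suppose $r^*<4D$. Then $EN_i\le r_1:=\min(k,r^*+D+1)\le K\ell^3$, and $J\le m(r_1)\le r_1$.

Suppose $r^*\ge4D$. The function
$$B_i(t)=F_i(t^*)+F_i'(t^*)(t-t^*)-F_i(t)$$
is nonnegative and convex, and $J\le E\sum_iB_i(T_i)$. Let $t_-=t^*-qD/k$ and $t_+=\min(q,t^*+qD/k)$. Outside the exceptional event, Lemma 3.1(c) gives
$$\sum_iB_i(T_i)\le\sum_i\{B_i(t_-)+B_i(t_+)\}\le KD^2/r^*\le K\ell^3.$$
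On the exceptional event the sum is at most $k\{G(t^*)+G'(t^*)\}\le k(1+1/q)$. □

**4. An optimal improvement for two-sided tests.** Assume Model II. Let $f_m$ be the $N_d(m,I)$ density, put $g=k^{-1}\sum_if_{\mu_i}$, and define
$$V(t)=\max\Big\{\int\phi g:\ 0\le\phi\le1,\ \int\phi f_0=t\Big\},\qquad \Gamma(\mu)=V(t^*)-G(t^*).$$
Applying one test $\phi$ of size $t^*$ to every $Z_i$ yields $k\int\phi g-k_0t^*$ expected true rejections. The best such test, which requires knowledge of $g$, is the optimal discovery procedure of Storey (2007). Its advantage over the chi-square test of the same size is $k\Gamma(\mu)$. When $t^*>0$, this is positive unless $g$ is constant on the sphere bounding the chi-square acceptance region.

Our procedure is a mixture of two others. The first adapts the exchange in Section 5 of CS (2005b). We add an outward shift, which makes the gain strict even at equal means.

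Let $f$ be the $\chi_d$ density, and put
$$h=\tfrac14\min\{C_1,\,C_2-C_1,\dots,C_k-C_{k-1}\},\qquad w=\Big(\min_{[C_1-h,\,C_k]}f\Big)^2.$$
Both $h$ and $w$ are at least $k^{-K}$.

PROCEDURE 4.1 ($\psi^P$). Choose a pair $\{i,j\}$ uniformly at random. Let $r\ge2$ be the value of $N$ when $p_i$ and $p_j$ are replaced by 0, and put $u=C_{k-r+1}$. Let $A_{ij}$ be the event that some other $p$-value is at most $q/k$. If $A_{ij}$ occurs and
$$(X_i,X_j)\in(u,u+h)^2\ \cup\ \big[(u+3h,u+4h)\times(u-h,u)\big],\tag{4.1}$$
reverse the step-up decision on $H_i$ with probability $w/\{f(X_i)f(X_j)\}$. Do the same with $i$ and $j$ interchanged. Keep all other step-up decisions.

Write $m_i=|\mu_i|$. A superscript on $\Delta$ indicates the procedure.

LEMMA 4.2. *We have $\Delta_i^P(\mu)\le0$ when $\mu_i=0$. For all $\mu$ and all $i\ne j$,*
$$\Delta^P(\mu)\ge k^{-K}m_i\,e^{-(m_i^2+m_j^2)/2}\,E\{1_{A_{ij}}\sinh(m_iu/2)\}.\tag{4.2}$$
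*In particular,*
$$\Delta^P(\mu)\ge k^{-K}m_i^2\,e^{-(m_i^2+m_j^2)/2}.\tag{4.3}$$

PROOF. Condition on the pair and on the other observations, and assume $A_{ij}$ occurs. Exactly $r-2$ of the other $p$-values are at most $qr/k$. So step-up rejects $H_i$ in the first square of (4.1). In the second square $N\le r-1$ and $p_i>q(r-1)/k$, so it accepts $H_i$.

The likelihood ratio of $X_i$ is $L_i(x)=e^{-m_i^2/2}E\cosh(m_ixU)$, where $U$ is a coordinate of a uniform unit vector. Both $L_i$ and $I_i(x)=\int_x^{x+h}L_i$ are nondecreasing and log-convex for $x\ge0$. The change in the conditional probability of rejecting $H_i$ is
$$w\{I_i(u+3h)I_j(u-h)-I_i(u)I_j(u)\}.$$
This is nonpositive if $\mu_i=0$, because $I_i$ is then constant.

Add the corresponding change for $H_j$. By the arithmetic–geometric mean inequality and log-convexity, the sum is at least
$$2w\{I_i(u+h)I_j(u+h)-I_i(u)I_j(u)\}\ \ge\ 2wh^3e^{-m_j^2/2}L_i'(u).$$
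Restricting to $|U|\ge1/2$ shows that $L_i'(u)\ge cm_ie^{-m_i^2/2}\sinh(m_iu/2)$. Every pair contributes a nonnegative amount, so (4.2) follows. Finally, $u\ge C_1>0$ and $P(A_{ij})\ge1-(1-q/k)^{k-2}\ge c$, which gives (4.3). □

The second procedure learns a rejection region while keeping the conditional level $T_i$ of each test. It is defined for large $k$. Put
$$\varepsilon=k^{-1/(20d)},\qquad M=1/\varepsilon,$$
and define $b$ by $P(\chi_d>b)=\varepsilon$. For large $k$,
$$b\le0.32\sqrt{\log k}\le M,\qquad e^{b^2/2}\le\varepsilon^{-2}.$$
Divide the ball $\{|z|\le b\}$ into at most $\varepsilon^{-3d}$ cells by a cubic grid of side $\varepsilon^2$.

Each ordering $\theta$ of the cells defines new $p$-values $p_i^\theta$. Assign to the cells, in this order, consecutive subintervals of $[\varepsilon,1]$ whose lengths are the null probabilities of the cells. If $Z_i$ lies in a cell, draw $p_i^\theta$ uniformly from its subinterval, independently for each $i$. If $|Z_i|>b$, put $p_i^\theta=p_i$. Then $p_i^\theta$ is uniform under $H_i$. We also write $p_i^0=p_i$.

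PROCEDURE 4.3 ($\psi^L$).

(i) Multiply all observations by one random sign. Form a training set $\mathcal I$ by including each index independently with probability $\varepsilon$.

(ii) Put $\hat G^\theta(t)=(\varepsilon k)^{-1}\#\{i\in\mathcal I:p_i^\theta\le t\}$ and $\hat t=\sup\{t\in[0,q]:\hat G^0(t)\ge t/q\}$. Let $\hat\theta$ be an ordering that maximizes $\hat G^\theta(\hat t)$. Say that the procedure *switches* if $\hat G^{\hat\theta}(\hat t)-\hat G^0(\hat t)\ge\varepsilon$.

(iii) Call $i$ *active* if the procedure switches, $i\notin\mathcal I$, $\max_{j\ne i}|Z_j|\le M$, and step-up makes a rejection when $p_i$ is replaced by 1.

(iv) If $i$ is active, reject $H_i$ when $p_i^{\hat\theta}\le T_i$. Otherwise keep the step-up decision.

The construction has three immediate consequences. First, $T_i$ and the activity of $i$ do not depend on $Z_i$, and neither does $\hat\theta$ when $i\notin\mathcal I$. Hence
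$$\Delta_i^L(\mu)=0\quad\text{whenever }\mu_i=0.\tag{4.4}$$
Second,
$$\psi_i^L=\psi_i^{SU}\quad\text{unless }|Z_i|\le b\text{ and }\max_j|Z_j|\le M.\tag{4.5}$$
Third, if step-up rejects nothing, then $\psi^L$ rejects nothing. This is also true of $\psi^P$.

LEMMA 4.4. *Let $k$ be large and $\pi_k=\exp(-k^{1/3})$.*

(a) *For every $\mu$, $\Delta^L(\mu)\ge-k\pi_k$, and the FDR of $\psi^L$ is at most $qk_0/k+\pi_k$.*

(b) *At $\mu=0$ the probability of switching is at most $\pi_k$.*

(c) *If $\max_im_i\le M/2$, then $\Delta^L(\mu)\ge k\{\Gamma(\mu)-K\sqrt\varepsilon\}$.*

PROOF. Condition on the sign. As $\Gamma(-\mu)=\Gamma(\mu)$, we may take it to be positive. Let $\bar G^\theta$ be the empirical distribution function of all the $p_i^\theta$, and let $G^\theta$ be its expectation.

Put $\delta=k^{-1/4}$. Let $\mathcal E$ be the event that $\hat G^\theta$ and $\bar G^\theta$ are uniformly within $\delta$ of $G^\theta$, for every ordering and for $\theta=0$. There are at most $\exp(k^{3/20}\log k)$ orderings, and $k\delta^2\varepsilon^2\ge k^{2/5}$. Hoeffding's inequality, applied at $O(1/\delta)$ quantiles of each $G^\theta$, gives $P(\mathcal E^c)\le\pi_k$.

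Work on $\mathcal E$. By Lemma 3.1(b), $\hat t$ lies within $\delta'=K\delta\log k$ of $t^*$. So does every step-up threshold computed after changing at most two $p$-values.

The function $D^\theta=G^\theta-G$ vanishes for $t\le\varepsilon$. It has Lipschitz constant at most $\varepsilon^{-2}$, because $g/f_0\le e^{b^2/2}$ on the ball. Note that $\delta'\varepsilon^{-2}=o(\varepsilon)$.

Suppose the procedure switches, and put $t_-=t^*-\delta'$. Then $D^{\hat\theta}(t_-)\ge\varepsilon/2$. This is impossible at $\mu=0$, which proves (b). It also forces $t_->\varepsilon$, so all the thresholds just mentioned are positive. If in addition $\max_j|Z_j|\le M$, then every $i\notin\mathcal I$ is active. The number $N^L$ of rejections then satisfies
$$N^L/k\ \ge\ \big(\varepsilon\hat G^0+\bar G^{\hat\theta}-\varepsilon\hat G^{\hat\theta}\big)(t_-)\ \ge\ t_-/q+(1-\varepsilon)D^{\hat\theta}(t_-)-3\delta.\tag{4.6}$$
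Since $N_i/k\le(t_-+2\delta')/q$, we obtain $N^L\ge\max_iN_i\ge N$.

In all other cases $\psi^L$ agrees with step-up. Thus on $\mathcal E$ we always have $N^L\ge N$, and $N^L\ge N_i$ for every rejected $H_i$. The first inequality gives the bound on $\Delta^L$ in (a). The second bounds the FDR by
$$\pi_k+\sum_{\mu_i=0}E(\psi_i^L/N_i)=\pi_k+\sum_{\mu_i=0}E(T_i/N_i)=\pi_k+qk_0/k.$$

For (c), put $D^*=\max_\theta D^\theta(t^*)$, the maximum being over orderings. On $\mathcal E$, a switch implies $D^{\hat\theta}(t_-)\ge D^*-\varepsilon$, and no switch implies $D^*\le2\varepsilon$. Also $P(\max_j|Z_j|>M)\le kP(\chi_d>M/2)\le\varepsilon$. By (4.6),
$$\Delta^L\ge k(D^*-K\varepsilon).$$
It remains to show that $D^*\ge\Gamma-K\sqrt\varepsilon$.

Let $z_t$ and $x_t$ be the upper $t$-quantiles of $N(0,1)$ and $\chi_d$. Their difference is bounded for $t\le q$. By the Neyman–Pearson lemma and the Cauchy–Schwarz inequality,
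$$V(t)\le k^{-1}\sum_i\bar\Phi(z_t-m_i)\le Kk^{-1}\sum_i\bar\Phi(x_t-m_i)^{1/2}\le K\sqrt{G(t)}.$$
So $V(t^*)\le K\sqrt{t^*}$. This settles the case $t^*\le\varepsilon$, where $D^*=0$.

If $t^*>\varepsilon$, take a test attaining $V(t^*-\varepsilon)$. Replace it by its $f_0$-average on each cell, and by 1 outside the ball. The new test has size at most $t^*$. Its integral against $g$ is at least $V(t^*-\varepsilon)-K\varepsilon$, because $g/f_0$ varies by a factor of at most $e^{K\varepsilon}$ on a cell. Ordering the cells by decreasing ratio of $g$-probability to null probability does at least as well. By concavity,
$$V(t^*-\varepsilon)\ge(1-\varepsilon/t^*)V(t^*)\ge V(t^*)-K\sqrt\varepsilon.$$
This proves (c). □

The gain (4.3) vanishes as the means approach zero or infinity. So the uniform bound in Lemma 4.4(a) does not by itself give domination. The next lemma supplies the comparison we need.

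LEMMA 4.5. *For large $k$ and every $\mu$, $\Delta^L(\mu)\ge-k^{-2}\Delta^P(\mu)$.*

PROOF. Label the means so that $m_1\ge\dots\ge m_k$, and put $\|\mu\|^2=\sum m_i^2$. We use the likelihood ratio bound
$$P(|Z_i|\le x)\le\exp(-m_i^2/2+xm_i).\tag{4.7}$$

*Case 1: $\|\mu\|\le1$.* Let $Y=\sum_i(\psi_i^L-\psi_i^{SU})$. This is an even function of $\mathbf Z$ because of the random sign, and $E_0Y=0$ by (4.4). Hence
$$\Delta^L(\mu)=e^{-\|\mu\|^2/2}E_0[Y\{\cosh(\mu\cdot\mathbf Z)-1\}].$$
By Cauchy–Schwarz and Lemma 4.4(b), $|\Delta^L|\le Kk\pi_k^{1/2}\|\mu\|^2$. By (4.3), $\Delta^P\ge k^{-K}\|\mu\|^2$.

*Case 2: $\|\mu\|>1$ and $m_1\le24M$.* Here $\Delta^P\ge k^{-K}\exp(-576k^{1/10})$, while $\Delta^L\ge-k\pi_k$.

*Case 3: $m_1>24M$ and $m_2\ge e^{-m_1^2/8}$.* Apply (4.5) and (4.7) to the first three coordinates, and apply (4.3) to the pair $(2,3)$. This gives
$$|\Delta^L|\le k\,e^{-3m_1^2/8}e^{-(m_2^2+m_3^2)/2},\qquad \Delta^P\ge k^{-K}e^{-m_1^2/4}e^{-(m_2^2+m_3^2)/2}.$$

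*Case 4: $m_1>24M$ and $m_2<e^{-m_1^2/8}$.* For $i\ge2$, (4.4), (4.5) and $\int|f_{\mu_i}-f_0|\le m_i$ give
$$|\Delta_i^L|\le m_iP(|Z_1|\le M)\le e^{-m_1^2/2}.$$
Also $|\Delta_1^L|\le P(|Z_1|\le b)$. Therefore
$$|\Delta^L|\le k\exp\big(-m_1^2/2+0.32\,m_1\sqrt{\log k}\big).$$

Now consider $u$ for the pair $(1,2)$. It depends only on $Z_3,\dots,Z_k$. Under $\mu=0$, on the event $\mathcal E$, its tail probability is at most $\delta'$, so $u\ge0.7\sqrt{\log k}$. The actual law of $Z_3,\dots,Z_k$ is within $km_2=o(1)$ of the null law in total variation. Since $P(A_{12})\ge c$, (4.2) gives
$$\Delta^P\ge k^{-K}\exp\big(-m_1^2/2+0.35\,m_1\sqrt{\log k}\big).$$

As $M$ is a positive power of $k$, in each case the assertion holds for large $k$, uniformly in $\mu$. □

Define $\psi^*$ to use $\psi^P$ with probability $q/(2k)$ and $\psi^L$ otherwise. For the finitely many $k$ that are not large, use $\psi^{SU}$ in place of $\psi^L$. This procedure is symmetric.

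THEOREM 4.6. *In Model II, for every $k\ge3$, the procedure $\psi^*$ has the following properties.*

(a) *At every $\mu$, each true hypothesis is rejected with no greater probability than under step-up. Hence $R_0(\psi^*,\mu)\le R_0(\psi^{SU},\mu)$.*

(b) *At every $\mu\ne0$, $R_1(\psi^*,\mu)<R_1(\psi^{SU},\mu)$.*

(c) *At every $\mu$, the FDR is at most $q\min\{1,(k_0+1)/k\}$.*

(d) *If $\max_i|\mu_i|\le\frac12k^{1/(20d)}$, then*
$$R_1(\psi^{SU},\mu)-R_1(\psi^*,\mu)\ge k\Gamma(\mu)-Kk^{1-1/(40d)}.$$

PROOF. Part (a) follows from Lemma 4.2 and (4.4). Lemma 4.5 gives $\Delta^*\ge q\Delta^P/(4k)$, which is positive for $\mu\ne0$ by (4.3). With Lemma 2.1 this proves (b). Part (d) follows from Lemmas 2.1 and 4.4(c).

By Lemma 4.4(a), the FDR is at most $qk_0/k+\pi_k+q/(2k)\le q(k_0+1)/k$. The term $\pi_k$ is absent for small $k$. At $\mu=0$ the FDR is the probability of any rejection, which is no larger than for step-up. □

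The gain in (d) cannot be improved. This is related to the equivalence of symmetric and coordinatewise oracles in compound decision theory [Hannan and Robbins (1955), Greenshtein and Ritov (2009)]. We give a direct proof.

THEOREM 4.7. *Fix $B<\infty$. In Model II, every symmetric procedure $\psi$ that is at least as good as step-up satisfies*
$$R_1(\psi^{SU},\mu)-R_1(\psi,\mu)\le k\Gamma(\mu)+o(k),$$
*uniformly in $\psi$ and in $\mu$ with $\max_i|\mu_i|\le B$.*

PROOF. There are a density $\nu$ and a number $\beta\in(0,1)$, depending only on $B$ and $d$, such that $f_{\mu_j}=\beta\nu+(1-\beta)\nu_j$ for some densities $\nu_j$. Let the set $S$ contain each index independently with probability $\beta$.

For nonempty $S$, let $\phi_S(z)$ be the expectation of $\psi_1(z,\cdot)$ when the remaining arguments are $|S|-1$ draws from $\nu$ and one draw from each $\nu_j$, $j\notin S$, all independent. Put $\phi_\emptyset=0$ and $\phi=E\phi_S$. By symmetry,
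$$E_\mu\psi_i=E\Big\{\beta^{-1}1_{i\in S}\int\phi_Sf_{\mu_i}\Big\},\qquad E_{\mu^{(i)}}\psi_i=E\Big\{\beta^{-1}1_{i\in S}\int\phi_Sf_0\Big\}.$$
Sum the first identity over any fixed set of indices. Replacing $\beta^{-1}1_{i\in S}$ by 1 changes the sum by at most $\beta^{-1/2}\int(\sum_if_{\mu_i}^2)^{1/2}=O(\sqrt k)$. The same holds for the second identity. Using (2.1), and the concentration of $T_i$ in the proof of Lemma 4.4, we obtain
$$\sum_{\mu_i\ne0}E_\mu\psi_i=\sum_{\mu_i\ne0}\int\phi f_{\mu_i}+o(k),\qquad \int\phi f_0\le k^{-1}\sum_iET_i+o(1)=t^*+o(1).$$

Increase or decrease $\phi$ pointwise so that its size is exactly $t^*$. By Cauchy–Schwarz, each $\int\phi f_{\mu_i}$ decreases by at most $o(1)$. So $\psi$ makes at most $kV(t^*)-k_0t^*+o(k)$ expected true rejections. Step-up makes
$$EN-\sum_{\mu_i=0}ET_i=kG(t^*)-k_0t^*+o(k).\qquad\square$$

For example, let $d=1$ and $q=0.05$, with one tenth of the means equal to 3 and the rest zero. Then $t^*\approx0.0026$, and the limiting average power rises from about $0.50$ to about $0.58$.

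For a larger effect, let a fixed fraction of the means equal a common vector of squared length $a\sqrt{2d}$, and let the rest be zero. Let $k\to\infty$ and then $d\to\infty$. The power of the chi-square test of size $t$ tends to $\bar\Phi(z_t-a)$, so $t^*$ has a positive limit. The average power of $\psi^*$ therefore tends to 1. The limiting power of step-up is arbitrarily small when $a$ is small.

**5. A procedure which beats step-up under positive correlation.** Assume Model I with $0<\rho<1$. Write
$$Z_j=\mu_j+\sqrt\rho\,W+\sigma\xi_j,\qquad \sigma=\sqrt{1-\rho},$$
where $W,\xi_1,\dots,\xi_k$ are independent standard normal variables. Step-up rejects $H_i$ if and only if
$$\#\{j:Z_j\ge u\}\ge k\bar\Phi(u)/q\quad\text{for some }u\le Z_i.\tag{5.1}$$
When signals are sparse, the limiting rejection threshold jumps as $W$ crosses a critical value. This was studied by Finner, Dickhaus and Roters (2007). We first record the facts we need about the jump.

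For $u>C_1$, put $v(u)=\bar\Phi^{-1}\{\bar\Phi(u)/q\}<u$. Let $H=\Phi'/\bar\Phi$ be the normal hazard rate. It is increasing, and $H(u)-u$ is positive and decreasing. Hence $v'=H(u)/H(v)>1$ and
$$(\log v')'=\{H(u)-u\}-\{H(v)-v\}v'<0.$$
So $u-\sigma v(u)$ has a positive second derivative, and it tends to infinity at both ends of $(C_1,\infty)$. Let its minimum be $y_0$, attained at $x_0$. It follows that, for each fixed $u_0$,
$$\bar\Phi(u)/q-\bar\Phi\{(u-y_0)/\sigma\}\ge c(u_0)\min\{1,(u-x_0)^2\},\qquad u\le u_0,\tag{5.2}$$
and that the left side vanishes at $x_0$.

Put $q_0=P(\sqrt\rho\,W>y_0)$. Then $q_0<q$, because
$$\bar\Phi(x_0)=E\bar\Phi\{(x_0-\sqrt\rho\,W)/\sigma\}>q_0\bar\Phi(x_0)/q.$$

We modify the tests three at a time. For the block $\{1,2,3\}$, put
$$x=(Z_1,Z_2,Z_3),\qquad \beta=\frac{\rho}{1+2\rho}<\frac13,\qquad S_j=Z_j-\beta(x_1+x_2+x_3)\quad(j\ge4).$$
The vector $S$ is independent of $x$. The covariance $\Sigma_3$ of $x$ has inverse $\sigma^{-2}(I-\beta\mathbf 1\mathbf 1')$. Let $f$ now denote the $N(0,\Sigma_3)$ density.

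Fix $S$ and regard all decisions as functions of $x$. Let $y$ be the lower median of $Z_4,\dots,Z_k$. Then
$$y-y_0=\beta(x_1+x_2+x_3-\tau),\tag{5.3}$$
where $\tau$ depends only on $S$. Put
$$a=\frac{\tau-x_0}2,\quad \eta=\frac1{\log k},\quad \varepsilon=\eta^3,\quad L=(\log k)^{3/4},\quad h=\frac{C_2-C_1}8.$$
Note that $h$ is of order $1/k$. Let $Q_0,\dots,Q_5$ be the following cubes.

| Cube | Center | Half-width |
|---|---|---|
| $Q_0$ | $P_0=(x_0,\ a+1,\ a-1)+2\varepsilon\mathbf 1$ | $\varepsilon$ |
| $Q_1$ | $P_1=(x_0-2\eta,\ a+\eta,\ a+\eta)+10\varepsilon\mathbf 1$ | $\varepsilon$ |
| $Q_2$ | $P_2=(a+2,\ a-2,\ x_0)-2\varepsilon\mathbf 1$ | $\varepsilon$ |
| $Q_3$ | $P_3=(C_1+2h,\ C_1+2h,\ L)$ | $h$ |
| $Q_4$ | $P_4=(C_1+6h,\ C_1-2h,\ L)$ | $h$ |
| $Q_5$ | $(\tau,0,0)$ | $\sqrt\tau$ |

Call the block *eligible* if $7\sqrt{\log\log k}\le\tau\le3\sqrt{\log k}$, step-up rejects $H_1$ throughout $Q_0\cup Q_3$, and step-up accepts $H_1$ throughout $Q_1\cup Q_2\cup Q_4$. Eligibility depends only on $S$. For large $k$, the cubes of an eligible block are disjoint.

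A block with a single signal typically falls in $Q_5$, and we add rejections there. We pay for them by moving rejections across the jump, using $Q_0,Q_1,Q_2$. An exchange of the CS type, from $Q_3$ to $Q_4$, covers the loss that remains at large means.

Fix $\lambda\in[-\infty,\infty)$. Let $A$ be the subset of $Q_5$ on which step-up accepts $H_1$ and $x_1-y\ge\lambda$. Put
$$w=\min_{Q_0\cup Q_1\cup Q_2}f,\qquad w'=\min_{Q_3\cup Q_4}f,\qquad \omega=\frac{\int_Af}{w(2\varepsilon)^3}.$$
The form $\sigma^2x'\Sigma_3^{-1}x$ equals $(\frac12-\beta+o(1))\tau^2$ on $Q_0,Q_1,Q_2$, and $(1-\beta+o(1))\tau^2$ on $Q_5$. As $\sigma<1$, an eligible block satisfies
$$\tau\omega\le\varepsilon^{-3}\tau e^{-\tau^2/4}=o(\varepsilon).\tag{5.4}$$

PROCEDURE 5.1 ($\psi^\lambda$). Divide the indices at random into triples. Keep the step-up decisions for leftover indices and for ineligible blocks. In an eligible block, labeled $\{1,2,3\}$, define
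$$\chi=\frac wf\Big\{-1_{Q_0}+\tfrac12 1_{Q_1}+(\tfrac12-\omega)1_{Q_2}\Big\}+1_A+\frac{w'}f\big\{1_{Q_4}-1_{Q_3}\big\}.$$
For $\{i,j,l\}=\{1,2,3\}$, reject $H_i$ with probability
$$\psi_i^{SU}+\tfrac12\{\chi(x_i,x_j,x_l)+\chi(x_i,x_l,x_j)\}.$$

For large $k$ these probabilities lie in $[0,1]$, by eligibility and the symmetry of step-up.

LEMMA 5.2. *For large $k$ and every $\lambda$, $\psi^\lambda$ is at least as good as step-up.*

PROOF. Different blocks modify different tests. So it suffices to verify (2.1) for one eligible block, conditionally on $S$.

Let $\nu=(\mu_1,\mu_2,\mu_3)$ and $n=\nu_1+\nu_2+\nu_3$, and write $\langle\nu,x\rangle=\nu'\Sigma_3^{-1}x$. Then $\langle\nu,\mathbf 1\rangle=\gamma n$ with $\gamma=1/(1+2\rho)$. Also $\langle\nu,x\rangle=\sigma^{-2}\nu'x$ when the coordinates of $x$ sum to zero.

Put $\kappa_r=\int_{[-r,r]^3}e^{\langle\nu,x\rangle}dx$. It is symmetric in $\nu$ and lies between $(2r)^3$ and $(2r)^3e^{Krn}$. We have $\int\chi fe^{\langle\nu,x\rangle}dx=U(\nu)+U'(\nu)$, where
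$$U(\nu)=w\kappa_\varepsilon\Big\{-e^{\langle\nu,P_0\rangle}+\tfrac12e^{\langle\nu,P_1\rangle}+(\tfrac12-\omega)e^{\langle\nu,P_2\rangle}+\omega e_A(\nu)\Big\},$$
$$U'(\nu)=w'\kappa_h\big\{e^{\langle\nu,P_4\rangle}-e^{\langle\nu,P_3\rangle}\big\}.$$
Here $e_A(\nu)$ is $(2\varepsilon)^3/\kappa_\varepsilon$ times the $f$-average of $e^{\langle\nu,x\rangle}$ over $A$. This term is omitted if $A$ has measure zero.

Up to a positive factor, the change in the block's expected number of rejections is the sum of $U+U'$ over all permutations of $\nu$. The change for $H_1$ alone is likewise the average over the interchange of $\nu_2$ and $\nu_3$.

*The total number of rejections.* Put $\Lambda(P)=\sum_\pi e^{\langle\pi\nu,P\rangle}$. It is symmetric and log-convex in $P$. Thus $\Lambda(P_4)\ge\Lambda(P_3)$, and the sum of $U'$ is nonnegative. For the same reason,
$$\Lambda(P_1)\ge e^{10\varepsilon\gamma n}\Lambda(x_0,a,a),\qquad \Lambda(P_2)=e^{-2\varepsilon\gamma n}\Lambda(x_0,a+2,a-2),$$
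and therefore
$$\{\Lambda(P_1)\Lambda(P_2)\}^{1/2}\ge e^{4\varepsilon\gamma n}\Lambda(x_0,a+1,a-1)=e^{2\varepsilon\gamma n}\Lambda(P_0).$$
Moreover, $\sum_\pi e_A(\pi\nu)\ge e^{-K\tau n}\Lambda(P_2)$. By the weighted arithmetic–geometric mean inequality, the positive terms in the braces of $U$, summed over permutations, are at least
$$\exp\{(2\varepsilon\gamma-K\tau\omega)n\}\Lambda(P_0).$$
By (5.4) this is at least $\Lambda(P_0)$, as required.

*The size.* Let $\nu_1=0$, $u=n/\sigma^2$ and $P=(x_0,a,a)$. A bar denotes the average over the interchange of $\nu_2$ and $\nu_3$. Since $\langle\nu,P_4-P_3\rangle=-4h\nu_2/\sigma^2$, we have $\bar U'\le0$.

Next, $\langle\nu,P_1-P\rangle\le2\eta u$. For $x=P_2$ and for $x\in Q_5$, we have $\langle\nu,x-P\rangle\le-2u$. Hence
$$\bar U\le w\kappa_\varepsilon e^{\langle\nu,P\rangle}\Big\{-\cosh\frac{\nu_2-\nu_3}{\sigma^2}+\tfrac12e^{2\eta u}+\tfrac12e^{-2u}\Big\}.\tag{5.5}$$
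If $u\le1/(4\eta)$, the last two terms sum to at most 1, by convexity and a check of the endpoints. If $u>1/(4\eta)$ and $\min(\nu_2,\nu_3)\le n/4$, the hyperbolic cosine is at least $\cosh(u/2)\ge e^{2\eta u}$. In both cases $\bar U\le0$.

In the remaining case, $u>\frac14\log k$ and $\nu_2,\nu_3>n/4$. Then (5.5) gives $\bar U\le e^{K\tau u}$. The average of $\langle\nu,P_3\rangle$ over the interchange is $u\{(\frac12-\beta)L+O(1)\}\ge uL/7$. Since $w'\ge e^{-KL^2}$, Jensen's inequality gives
$$-\bar U'\ge w'(2h)^3(1-e^{-hu})e^{uL/7}\ge\exp(uL/7-KL^2).$$
This exceeds $e^{K\tau u}$, because $\tau=o(L)$ and $L=o(u)$. □

Let $s$ be the number of nonzero means, and put $\zeta=[2\log\{k/(s+3)\}]^{1/2}$.

LEMMA 5.3. *Suppose $s=o(k)$. Fix $\delta\in(0,1)$, and let $r_k\to0$ with $k^{-1/2}+s/k=o(r_k)$. With probability tending to one, $S$ is such that the following hold for all $x$.*

(a) *Step-up rejects $H_1$ if $y\ge y_0+r_k$ and $x_1\ge x_0$.*

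(b) *It accepts $H_1$ if $y\le y_0+11r_k$ and $x_1\le x_0-r_k^{1/3}$.*

(c) *It accepts $H_1$ if $y\le y_0-r_k$ and $x_1\le(1-\delta)\zeta$.*

*Moreover, the FDR of step-up is at most $q_0+o(1)$.*

PROOF. The differences $Z_j-y$, $j\ge4$, depend only on $S$. They equal $\mu_j+\sigma\xi_j-\hat m$, where the median $\hat m$ of these $\mu_j+\sigma\xi_j$ is $O_P(k^{-1/2}+s/k)$. By the Dvoretzky–Kiefer–Wolfowitz inequality,
$$k^{-1}\#\{j:Z_j\ge u\}=\bar\Phi\{(u-y)/\sigma\}+o_P(r_k),$$
uniformly in $u$ and $x$. Taking $u=x_0$ in (5.1) gives (a), and (5.2) gives (b). By (5.2) again, when $y\le y_0-r_k$ the inequality in (5.1) fails at all $u\le u_0$, for any fixed $u_0$.

For large $u$ we use the inequality of Daniels (1945): with probability at least $1-\alpha$, the empirical distribution function of independent uniform variables is at most $t/\alpha$ for all $t$. So with probability at least $1-\alpha-o(1)$, for all $y\le y_0$ and all $u$,
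$$\#\{j\ge4:\mu_j=0,\ Z_j\ge u\}\le\alpha^{-1}k\,\bar\Phi\{(u-y_0-1)/\sigma\}.$$
As $\sigma<1$, this is at most $\alpha k\bar\Phi(u)$ for $u\ge u_0(\alpha)$. The other indices number at most $s+3=o(k\bar\Phi\{(1-\delta)\zeta\})$. Since $\alpha$ is arbitrary, (c) follows.

For the FDR, label the hypotheses so that the first three are true. The observed median is $y=\sqrt\rho\,W+o_P(1)$. If $N>0$, the step-up cutoff $u$ satisfies $N=k\bar\Phi(u)/q$. On the events above, $y\le y_0-r_k$ forces $u>u_0$, and then at most $\alpha N$ true hypotheses with $j\ge4$ are rejected. So the FDR is at most $q_0+2\alpha+3\bar\Phi(u_0)+o(1)$. Let $\alpha\to0$ and $u_0\to\infty$. □

THEOREM 5.4. *Assume Model I with $0<\rho<1$. For large $k$, every $\psi^\lambda$ is at least as good as step-up. If $\lambda=\sigma\sqrt{2\log k}+1$, its FDR is also at most $q$ at every $\mu$.*

*Furthermore, let $1\le s\le k/(\log k)^4$, and let $m$ be the smallest nonzero mean.*

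(a) *If $m\ge8\sqrt{\log\log k}$ and $m-\lambda\to\infty$, the average power of $\psi^\lambda$ tends to 1.*

(b) *If all means are at most $(1-\delta)\sqrt{2\log(k/s)}$ for a fixed $\delta>0$, the average power of step-up is at most $q_0+o(1)$, where $q_0<q$.*

PROOF. The first assertion is Lemma 5.2. Part (b) follows from Lemma 5.3(c), with $\delta/2$ in place of $\delta$, and from $y=\sqrt\rho\,W+o_P(1)$.

For (a), first consider a signal $\mu_1\le1.5\zeta$. With probability tending to one, the other two members of its block are null. By (5.3), $\tau=\mu_1+O_P(1)$. So with probability tending to one, $\tau$ is in the required range, $a+2\le0.8\zeta$, $x\in Q_5$ and $x_1-y\ge\lambda$.

Lemma 5.3, with $r_k=3\beta\varepsilon$, verifies eligibility on $Q_0,Q_1,Q_2$. On $Q_3$ we have $y\ge\beta L/2$, while $\min_{j\ge4}(Z_j-y)\ge-2\sqrt{\log k}$ with probability tending to one. All observations then exceed $C_1$, and $H_1$ is rejected. On $Q_4$ we have $x_2<C_1$ and $x_1<C_2$, so $H_1$ is accepted. Thus with probability tending to one the block is eligible and $\psi^\lambda$ rejects $H_1$. This holds uniformly over such signals.

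Now consider the signals above $1.5\zeta$. Passing to a subsequence, either they number $o(s)$ and can be ignored, or they form a fraction of $s$ bounded away from zero. In the latter case each of their observations exceeds $1.2\zeta$ with probability tending to one, and $k\bar\Phi(1.2\zeta)=o(s)$. By (5.1), step-up rejects each with probability tending to one. So does $\psi^\lambda$, which removes a rejection of $H_i$ only when $Z_i$ is near $x_0$ or $C_1$. This proves (a).

It remains to bound the FDR when $\lambda=\sigma\sqrt{2\log k}+1$. We show that it exceeds that of step-up by at most $o(1)$, uniformly in $\mu$. The median $y$ of any block is one of four fixed order statistics of $\mathbf Z$. Each of these is $\sqrt\rho\,W$ plus an independent variable. Each is also at least $\sqrt\rho\,W-o_P(1)$, since the means are nonnegative. There are three kinds of change.

- A change on $Q_0\cup Q_1\cup Q_2$ requires $|y-y_0|\le K\varepsilon$. The probability that this holds for any block is $O(\varepsilon)$.
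- A false rejection added on $A$ requires $\sigma\max_i\xi_i\ge\lambda-o_P(1)$, which has probability $o(1)$. Added true rejections only lower the false discovery proportion.
- A change on $Q_3\cup Q_4$ requires $Z_i\in[C_1,C_2]$, so there are $O_P(1)$ such changes. It also requires $y>C_k$, and then step-up makes at least $(k-3)/2$ rejections. These changes alter the proportion by $O_P(1/k)$.

Finally, the maximum FDR of step-up is bounded away from $q$ for large $k$. Indeed, a sequence of means along which it tends to $q$ must have $k_0/k\to1$, and this contradicts Lemma 5.3. □

COROLLARY 5.5. *Assume Model I with $0<\rho<1$, and let $k$ be sufficiently large.*

(a) *There is a procedure, at least as good as step-up, that reduces $R_1$ by at least $(1-q)k/(\log k)^{33}$ at some $\mu$.*

(b) *For each fixed $r\in(0,\rho)$, there is such a procedure that controls the FDR at level $q$ and reduces $R_1$ by at least $(1-q)k^r$ at some $\mu$.*

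PROOF. For (a), take $\lambda=-\infty$, with $\lceil k/(\log k)^{33}\rceil$ means equal to $8\sqrt{\log\log k}$. For (b), take $\lambda=\sigma\sqrt{2\log k}+1$, with $\lceil k^r\rceil$ means equal to $\sqrt{(2-\rho-r)\log k}$. Set all other means to zero. In each case both parts of Theorem 5.4 apply. □

We do not know whether the logarithmic factor in Corollary 5.5(a) can be removed, or what the best power of $\log k$ is in Theorem 3.2.
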